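\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathrm T}
\newcommand{\wtGamma}{\widetilde\Gamma}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ddiv}{div}

\title{Limit linear series of rank one: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
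We give a short, self-contained proof of the theorem of Amini and Gierczak which classifies combinatorial limit linear series of rank one by harmonic morphisms to metric trees. The tree is the set of normalized functions of the series, ordered pointwise. As a complement, we give a short proof of their realization theorem for slope vectors in every rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

A pencil on a smooth projective curve is, apart from its base points, a map to the projective line. Amini and Gierczak~\cite{AG} introduced combinatorial limit linear series on metric graphs and proved the corresponding classification: the series of rank one are those which come from a finite harmonic morphism to a metric tree, defined on a tropical modification of the graph.

The purpose of this paper is to derive this theorem from one observation. After a normalization, the tropical dependence of three functions $f$, $g$, $0$ of the series says that
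\[ \min(f,g)=\min(f,c) \qquad\text{for some constant } c. \]
The functions lying below a given one therefore form a segment, and these segments form a tree. Evaluating the same identity at a point of the graph shows that the series is pulled back from this tree. We now recall the definitions, state the results, and compare with earlier proofs.

\subsection{Semimodules and reduced divisors}

Metric graphs, and in particular metric trees, are finite, compact, connected, and not reduced to a point. A \emph{rational function} on a metric graph $\Gamma$ is a continuous piecewise affine function with integer slopes. Writing $\T_x(\Gamma)$ for the set of outgoing tangent directions at $x$, we put
\[ \ord_x(f)\coloneqq-\sum_{\mu\in\T_x(\Gamma)}\slope_\mu(f),\qquad \ddiv(f)\coloneqq\sum_{x\in\Gamma}\ord_x(f)\,(x). \]
This divisor has degree zero and determines $f$ up to an additive constant.

A \emph{semimodule} is a non-empty set of rational functions stable under adding constants and under pointwise minimum, which we denote by $\wedge$. For a divisor $D$ of degree $d$, the set $\Rat(D)\coloneqq\{f\mid D+\ddiv(f)\geq0\}$ is a semimodule, because $\ord_x(f\wedge g)\geq\ord_x(f)$ when $f(x)\leq g(x)$. The \emph{linear system} of a semimodule $M\subseteq\Rat(D)$ is
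\[ |M|\coloneqq\{D+\ddiv(f)\mid f\in M\}\subseteq\Sym^d(\Gamma). \]
Functions $f_1,\dots,f_k$ are \emph{tropically dependent} if, for some real constants $c_i$, the minimum of the $f_i+c_i$ is attained at least twice at every point. The \emph{tropical rank} of $M$ is the least $r\geq0$ such that any $r+2$ elements of $M$ are tropically dependent.

Suppose that $M$ is \emph{finitely generated}, that is, consists of the functions $\min_i(g_i+c_i)$ for fixed $g_1,\dots,g_n$. If such a function vanishes at $x$, then $c_i\geq-g_i(x)$ for all $i$. Hence
\[ f_x\coloneqq\min_i\bigl(g_i-g_i(x)\bigr) \]
is the smallest element of $M$ vanishing at $x$. The \emph{reduced divisor map} is
\[ \Red\colon\Gamma\to|M|,\qquad x\mapsto D+\ddiv(f_x), \]
and $D$ is called \emph{$x$-reduced} if $D=\Red(x)$, that is, if $f_x=0$.

\subsection{Slope structures and linear series}

The following notions are those of~\cite{AG}. Order the hypercube $\{0,\dots,r\}^\delta$ coordinatewise by $\preceq$, and let $e_1,\dots,e_\delta$ be the unit vectors. A \emph{rank function} on it is a non-increasing function $\rho$ with values in $\{-1,\dots,r\}$, such that $\rho(ke_i)=r-k$, and which is \emph{supermodular}: $\rho(a)+\rho(b)\leq\rho(a\vee b)+\rho(a\wedge b)$. A \emph{jump} is a point $a$ with $\rho(a)\geq0$ such that $\rho(a+e_i)=\rho(a)-1$ whenever $a+e_i$ lies in the hypercube.

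An \emph{$r$-slope structure} on $\Gamma$ consists of integers $s_0^\mu<\dots<s_r^\mu$ for each tangent direction $\mu$, and of a rank function $\rho_x$ on $\{0,\dots,r\}^{\T_x(\Gamma)}$ for each point $x$. These data must come from a simple graph model of $\Gamma$, in the following sense: the $s_i^\mu$ depend only on the oriented edge carrying $\mu$, reversing the edge replaces $s_i$ by $-s_{r-i}$, and $\rho_x$ is the \emph{standard} function $\max(-1,r-a_1-a_2)$ when $x$ is not a vertex. A rational function $f$ is \emph{compatible} with the structure if at each $x$ its vector of slopes is $(s^\mu_{a_\mu})_\mu$ for some jump $a$ of $\rho_x$. We then write $\ind_x(f)\coloneqq a$.

A semimodule $M\subseteq\Rat(D)$ is \emph{admissible of rank $r$} if it is closed under uniform limits and its elements are compatible with an $r$-slope structure for which the following holds.
\begin{itemize}
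\item[$(**)$] For each effective divisor $E$ of degree $r$, some $f\in M$ satisfies $D+\ddiv(f)\geq E$ and $\rho_x(\ind_x(f))\geq E(x)$ for all $x\in\Gamma$.
\end{itemize}
If $M$ is in addition finitely generated and of tropical rank $r$, then $(D,M)$ is a \emph{combinatorial limit linear series}, or a $\g^r_d$. It is \emph{effective} if $0\in M$.

\subsection{Harmonic morphisms}

A \emph{morphism} $\varphi\colon\Gamma\to T$ of metric graphs is a continuous piecewise affine map whose dilation factor $\lambda_\mu$ along each tangent direction $\mu$ is an integer. It is \emph{finite} if all the $\lambda_\mu$ are positive. It then induces maps $\varphi_*\colon\T_x(\Gamma)\to\T_{\varphi(x)}(T)$. For $\nu\in\T_{\varphi(x)}(T)$, let $\deg_\nu\varphi(x)$ be the sum of the $\lambda_\mu$ over all $\mu\in\T_x(\Gamma)$ with $\varphi_*\mu=\nu$. For a rational function $u$ on $T$, the chain rule reads
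\begin{equation}\label{eq:chain}
\ord_x(u\circ\varphi)=-\sum_{\nu\in\T_{\varphi(x)}(T)}\deg_\nu\varphi(x)\,\slope_\nu(u).
\end{equation}
A finite morphism is \emph{harmonic} if, for each $x$, the number $\deg_\nu\varphi(x)$ does not depend on $\nu$. The fiber over $t\in T$, counted with these multiplicities, is then a divisor $\varphi^*(t)$, whose degree is the \emph{degree} of $\varphi$. A \emph{tropical modification} $\wtGamma$ of $\Gamma$ is obtained by attaching finitely many metric trees to $\Gamma$, each at one point. We denote by $\tau\colon\wtGamma\to\Gamma$ the contraction of these trees.

\subsection{Classification of $\g^1_d$'s}

For a point $y$ of a metric tree $T$, put $N_y\coloneqq\Rat((y))$. Up to linear equivalence, $((y),N_y)$ is the only $\g^1_1$ on $T$; see Remark~\ref{rem:g11}. Here is the main theorem.

\begin{thm}[Classification of $\g^1_d$'s, Amini--Gierczak]\label{thm:main}
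Let $(D,M)$ be an effective $\g^1_d$ on $\Gamma$.
\begin{enumerate}
\item The linear system $T\coloneqq|M|$ is a metric tree, and $\Red\colon\Gamma\to T$ is a surjective finite morphism. If $y\in T$ is the point given by $D$, then $M=\Red^*(N_y)$.
\item The map $\Red$ extends to a finite harmonic morphism $\varphi\colon\wtGamma\to T$ of degree $d$ on a tropical modification of $\Gamma$. For each $t\in T$, the divisor represented by $t$ is $\tau_*\varphi^*(t)$.
\end{enumerate}
Conversely:
\begin{enumerate}[resume]
\item If $\psi\colon\wtGamma\to T$ is a finite harmonic morphism of degree $d$ from a tropical modification of $\Gamma$ to any metric tree, and $y\in T$, then $\bigl(\tau_*\psi^*(y),\,\psi^*(N_y)|_\Gamma\bigr)$ is an effective $\g^1_d$ on $\Gamma$.
\end{enumerate}
\end{thm}

This contains both \cite[Theorem~1.5]{AG} and its detailed form \cite[Theorem~8.6]{AG}. In the latter, $D$ is assumed to be $x_0$-reduced, so that $y=\Red(x_0)$.

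\subsection{Realization of slope vectors}

The original proof of Theorem~\ref{thm:main} relies on the next result, which is \cite[Theorem~1.2]{AG}. Ours does not. Since the result shows that $M$ determines its slope structure, it is a natural complement, and we prove it separately in Section~\ref{sec:realization}.

\begin{thm}[Realization of slope vectors, Amini--Gierczak]\label{thm:jumps}
Let $M\subseteq\Rat(D)$ be admissible of rank $r$, and let $v\in\Gamma$. Every jump of $\rho_v$ equals $\ind_v(f)$ for some $f\in M$.
\end{thm}

\subsection{Discussion of earlier work}

The proof in~\cite{AG} starts from Theorem~\ref{thm:jumps}. It develops a theory of unsaturated cuts in order to describe how $\Red(x)$ moves with $x$, and then excludes cycles in the image by orienting its edges. The description of $\Red$ is used again to bound the degree of the harmonic extension.

The closest other work is that of Kageyama~\cite{Kag}, who constructed the harmonic morphism for finitely generated linear systems of rank one which have dimension one as polyhedral complexes. He obtains the tree from the identification of $|M|$ with a tropical convex hull~\cite{HMY} and from the contractibility of such hulls~\cite{DS}. To apply his result to a $\g^1_d$, one also needs the theorem that tropical rank equals dimension~\cite{DSS,CDI}. Luo~\cite[Section~9]{Luo} relates reduced divisor maps to harmonic morphisms within a general theory of tropical convexity. Jensen and Payne~\cite[Section~5]{JP} start from tropical dependence, as we do. They construct a valuated matroid of rank two and map a modification of $\Gamma$ to the associated tropical line.

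The proof of Theorem~\ref{thm:main} given here uses only the definitions. Lemmas~\ref{lem:truncation} and~\ref{lem:evaluation}, of a few lines each, take the place of the cuts, of the convexity and dimension theory, and of the valuated matroid.

Several ideas are borrowed. The reduced divisor map goes back to Amini~\cite{Ami}, and the formula for $f_x$ appears in~\cite{HMY,Kag}. Truncations are the usual parametrization of tropical segments, and are used as such in~\cite{Kag}. Identity~\eqref{eq:defect}, and its use to graft trees and to compute the degree, are due to Kageyama \cite[Lemmas~3.4 and~3.6, Proposition~3.7]{Kag}; he reaches it through a series of lemmas, whereas here it is an instance of the chain rule. The slope structure in part~(3) is the one of~\cite{AG}, and so is the idea of sliding points toward $v$ in the proof of Theorem~\ref{thm:jumps}.

\section{Rational functions on metric trees}\label{sec:trees}

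In this section, we fix notation on a metric tree $T$. We write $[y,t]$ for the path from $y$ to $t$. For $p\in T$ and $\nu\in\T_p(T)$, the \emph{branch} $B_\nu$ is the component of $T\smallsetminus\{p\}$ into which $\nu$ points. It is open and contains a leaf of $T$.

For $y,t\in T$, consider the Gromov product
\[ u_{y,t}(s)\coloneqq\text{length of }[y,t]\cap[y,s],\qquad s\in T. \]
This function has slope one along $[y,t]$ and is locally constant elsewhere, so $\ddiv(u_{y,t})=(t)-(y)$. Comparing divisors gives
\begin{equation}\label{eq:tree}
N_y=\{u_{y,t}+c\mid t\in T,\ c\in\R\},\qquad u_{y,t}-u_{y,p}=u_{p,t}+\text{constant}.
\end{equation}
Moreover, for $\nu\in\T_p(T)$,
\begin{equation}\label{eq:slope}
\slope_\nu(u_{p,t})=\begin{cases}1&\text{if }t\in B_\nu,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{Classification of $\g^1_d$'s}\label{sec:classification}

In this section, we prove Theorem~\ref{thm:main}.

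\subsection{The tree of normalized functions}

Let $(D,M)$ be an effective $\g^1_d$, and fix $x_0\in\Gamma$. Replacing $(D,M)$ by $(D+\ddiv(f_{x_0}),M-f_{x_0})$ changes neither $|M|$ nor $\Red$. We thus assume that $f_{x_0}=0$, and return to the original pair when proving that $M=\Red^*(N_y)$. We identify $|M|$ with
\[ T=\{f\in M\mid f(x_0)=0\}\qquad\text{via}\qquad f\mapsto D_f\coloneqq D+\ddiv(f). \]
Then $\Red$ becomes the map $\pi\colon\Gamma\to T$ given by $\pi(x)=f_x-f_x(x_0)$. Since $f_{x_0}=0$, the set $T$ contains $0$ and all its elements are non-negative. The \emph{height} of $f\in T$ is $h(f)\coloneqq\max_\Gamma f$.

\begin{lemma}[Truncation Lemma]\label{lem:truncation}
For all $f,g\in T$, we have $f\wedge g=f\wedge h(f\wedge g)$.
\end{lemma}

\begin{proof}
This is clear if $f$ or $g$ is zero, so assume that neither is. Choose constants such that $\min(f+a,\,g+b,\,c)$ is attained twice everywhere. If $a<b$, evaluation at $x_0$ gives $c=a$. Then $g+b>c$ everywhere, which forces $f+a=c$ everywhere, that is, $f=0$. The case $b<a$ is excluded in the same way, so we can take $a=b=0$. A minimum attained twice is unchanged when one term is dropped, whence $f\wedge g=f\wedge c$. Finally, $c$ can be replaced here by $\min(h(f),c)=h(f\wedge g)$.
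\end{proof}

For $f\in T$, let $I_f\coloneqq\{g\in T\mid g\leq f\}$. By the lemma, $h$ is an order isomorphism from $I_f$ onto the real interval $[0,h(f)]$, with inverse $c\mapsto f\wedge c$. Two of these segments meet in a closed initial segment of both, as $I_f\cap I_g=I_{f\wedge g}$.

Choose generators $g_1,\dots,g_n$ of $M$ in $T$. If $f=\min_i(g_i+c_i)$ vanishes at $x_0$, then some $c_i$ is zero, and $f\leq g_i$. So $T$ is the union of the segments $I_{g_1},\dots,I_{g_n}$, each of which meets the union of the preceding ones in a closed initial segment. With lengths measured by $h$, this makes $T$ a metric tree in which the path from $0$ to $f$ is $I_f$. In particular,
\[ u_{0,f}(g)=h(f\wedge g)\qquad\text{for all }f,g\in T. \]

\begin{lemma}[Evaluation Lemma]\label{lem:evaluation}
For all $f\in T$ and $x\in\Gamma$, we have $f(x)=h(f\wedge\pi(x))$. In other words, $f=u_{0,f}\circ\pi$.
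\end{lemma}

\begin{proof}
Put $p=\pi(x)$. The minimality of $f_x=p-p(x)$ says that $p-p(x)\leq f-f(x)$ for all $f\in T$. Evaluating at $x_0$ gives $f(x)\leq p(x)$, and taking $f=0$ gives $p(x)=h(p)$. By Lemma~\ref{lem:truncation},
\[ f(x)=(p\wedge f)(x)=\min\bigl(h(p),\,h(p\wedge f)\bigr)=h(p\wedge f).\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part \textup{(1)}: the map to the tree]
Lemma~\ref{lem:evaluation} and~\eqref{eq:tree} give $M-g=\pi^*(N_g)$ for every $g\in T$. The original pair, being effective, is of the form $(D_g,M-g)$ with $g\in T$. This proves the pullback formula.

Cut $\Gamma$ into finitely many closed segments, on each of which one generator $g$ is affine and at least as large as the others. Let $x$ lie in such a segment, and choose $i$ with $\pi(x)\leq g_i$. By Lemma~\ref{lem:evaluation},
\[ h(\pi(x))=g_i(x)\leq g(x)=h(g\wedge\pi(x))\leq h(\pi(x)). \]
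Thus $g\wedge\pi(x)=\pi(x)$, and $\pi(x)$ is the point of $I_g$ at height $g(x)$. Hence $\pi$ is a morphism.

If $\pi$ were constant on a segment, all the elements of $M$ would be constant there. An interior point of the segment outside the support of $D$ would then lie in no divisor of $|M|$, contrary to~$(**)$. So $\pi$ is finite.

Finally, given $f\in T$, choose $x$ with $f(x)=h(f)$. Lemma~\ref{lem:evaluation} gives $f\leq\pi(x)$. So $f$ lies on the path from $0=\pi(x_0)$ to $\pi(x)$, which is contained in the connected set $\pi(\Gamma)$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}: the harmonic extension]
Let $x\in\Gamma$, $p=\pi(x)$, $\nu\in\T_p(T)$ and $t\in B_\nu$. By Lemma~\ref{lem:evaluation} and~\eqref{eq:tree}, we have $D_t-D_p=\ddiv(u_{p,t}\circ\pi)$. Taking coefficients at $x$, by means of~\eqref{eq:chain} and~\eqref{eq:slope}, we get
\begin{equation}\label{eq:defect}
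\deg_\nu\pi(x)+D_t(x)=D_p(x).
\end{equation}
So the integer $m(x,\nu)\coloneqq D_t(x)\geq0$ does not depend on $t\in B_\nu$. Since $t$ can be chosen among the finitely many leaves of $T$, only finitely many of these integers are non-zero.

For each pair $(x,\nu)$, attach $m(x,\nu)$ copies of $B_\nu\cup\{p\}$ to $\Gamma$ by gluing $p$ to $x$. Call the result $\wtGamma$, and extend $\pi$ to $\varphi\colon\wtGamma\to T$ by the inclusion on each copy. At the new points, $\varphi$ is a local isomorphism. At $x\in\Gamma$, it has degree $D_p(x)$ above every direction $\nu$, by~\eqref{eq:defect}. So $\varphi$ is finite and harmonic.

The coefficient of $x$ in $\tau_*\varphi^*(t)$ is $D_p(x)$ if $t=p$, and $m(x,\nu)$ if $t\in B_\nu$. In both cases it equals $D_t(x)$. Therefore $\tau_*\varphi^*(t)=D_t$, and $\varphi$ has degree $d$.
\end{proof}

\begin{remark}
The fibers of a finite harmonic morphism vary continuously, so $t\mapsto D_t$ is a continuous injection of the compact tree $T$ into $\Sym^d(\Gamma)$. The topology of $T$ is thus the usual topology of $|M|$. The metric is intrinsic as well: since $f-g$ equals $u_{g,f}\circ\pi$ up to a constant and $\pi$ is onto, $\dist(f,g)=\max(f-g)-\min(f-g)$.
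\end{remark}

\begin{proof}[Proof of part \textup{(3)}: the converse]
Now let $\psi\colon\wtGamma\to T$ and $y\in T$ be as in~(3). Put $\pi\coloneqq\psi|_\Gamma$, $D\coloneqq\tau_*\psi^*(y)$ and $F_t\coloneqq u_{y,t}\circ\pi$. The semimodule $M\coloneqq\pi^*(N_y)$ consists of the functions $F_t+c$, and contains $F_y=0$. We check the axioms in turn.

\smallskip
\emph{Divisors.} For a rational function $F$ on $\wtGamma$, we have $\ddiv(F|_\Gamma)=\tau_*\ddiv(F)$, because the restriction of $F$ to an attached tree has a divisor of degree zero. With~\eqref{eq:chain} and harmonicity, this gives
\begin{equation}\label{eq:fibers}
D+\ddiv(F_t)=\tau_*\psi^*(t)\geq0.
\end{equation}

\emph{Finite generation and closedness.} Each $t$ lies on $[y,\ell]$ for some leaf $\ell$, and then $F_t=F_\ell\wedge\dist(y,t)$. So $0$ and the $F_\ell$ generate $M$. Since $t\mapsto F_t$ is continuous for the uniform norm, $M$ is the sum of a compact set and the line of constants, and is closed.

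\smallskip
\emph{Slope structure.} Let $x\in\Gamma$ and $p=\pi(x)$. For $\mu\in\T_x(\Gamma)$, put $s_0^\mu\coloneqq\slope_\mu(F_p)$ and $s_1^\mu\coloneqq s_0^\mu+\lambda_\mu$. View the points of $\{0,1\}^{\T_x(\Gamma)}$ as subsets $A\subseteq\T_x(\Gamma)$. Choose distinct lines $L_\nu$ through the origin of $\R^2$, for $\nu\in\T_p(T)$, and put
\[ \rho_x(A)\coloneqq\dim\Bigl(\bigcap_{\mu\in A}L_{\pi_*\mu}\Bigr)-1=\max\bigl(-1,\,1-|\pi_*A|\bigr). \]
This is a rank function, supermodularity being a consequence of the dimension formula for a sum of two subspaces. Its jumps are the empty set and the fibers of $\pi_*$.

Take a simple model of $\Gamma$ such that $\pi$ is affine on the edges, and such that the vertices include the preimages of $y$ and of the points of $T$ of valence other than two. On an edge with dilation factor $\lambda$, the prescribed slopes are $(0,\lambda)$ in the direction in which $\pi$ moves away from $y$, and $(-\lambda,0)$ in the other. At interior points, $\pi_*$ is injective, so $\rho_x$ is standard. We have thus defined a $1$-slope structure.

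By~\eqref{eq:tree} and~\eqref{eq:slope}, the slope of $F_t$ along $\mu$ is $s_1^\mu$ if $t\in B_{\pi_*\mu}$, and $s_0^\mu$ otherwise. So $F_t$ is compatible, with $\ind_x(F_t)=\pi_*^{-1}(\nu)$ for $t\in B_\nu$ and $\ind_x(F_p)=\varnothing$. As $\rho_x(\varnothing)=1$ and jumps have non-negative rank, \eqref{eq:fibers} shows that $F_p$ satisfies $(**)$ for $E=(x)$.

\smallskip
\emph{Tropical rank.} Given $t_1,t_2,t_3\in T$, let $m$ be their median, so that no branch at $m$ contains two of them. The three functions $u_{m,t_i}$ are non-negative, and at each point of $T$ at least two of them vanish. By~\eqref{eq:tree}, $F_{t_i}$ equals $F_m+u_{m,t_i}\circ\pi$ up to a constant, so the $F_{t_i}$ are tropically dependent. On the other hand, two elements of $M$ with slopes $s_0^\mu$ and $s_1^\mu$ along some $\mu$ are not dependent. The tropical rank is therefore one.
\end{proof}

\section{Realization of slope vectors}\label{sec:realization}

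In this section, which is independent of the previous two, we prove Theorem~\ref{thm:jumps}.

Write $\rho=\rho_v$ and $\ind=\ind_v$. Take disjoint open segments $J_1,\dots,J_\delta$ issuing from $v$, one in each direction, which avoid the support of $D$ and the points of valence other than two. We parametrize them by arc length from $v$. The elements of $M$ are concave on each $J_i$. We say that $f$ \emph{bends along} a finite set $Z\subset\bigcup_iJ_i$ if $\ord_z(f)\geq1$ for all $z\in Z$.

We use two immediate consequences of the axioms. First, $\rho(q+e_i)\geq\rho(q)-1$, by supermodularity for $q$ and $(q_i+1)e_i$. Second, by monotonicity,
\begin{equation}\label{eq:strict}
\text{if $a$ is a jump, $a\preceq b$ and $a\neq b$, then $\rho(a)>\rho(b)$.}
\end{equation}

\begin{lemma}\label{lem:bend}
For each point $q$ of the hypercube with $\rho(q)\geq0$, there is a set $Z_q\subset\bigcup_iJ_i$ of $r-\rho(q)$ points with the following property: if $f\in M$ bends along $Z_q$ and $\rho(\ind f)\geq\rho(q)$, then $\ind f\succeq q$.
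\end{lemma}

\begin{proof}
We take $Z_0=\varnothing$, and pass by induction from $q$ to $q'=q+e_i$.

Suppose that $\rho(q')=\rho(q)$, and take $Z_{q'}=Z_q$. For $f$ as in the statement, the jump $b=\ind f$ satisfies $b\succeq q$. If $b_i=q_i$, supermodularity for $b$ and $q'$ gives $\rho(b+e_i)\geq\rho(b)$, which is impossible. So $b\succeq q'$.

Suppose now that $\rho(q')=\rho(q)-1$. Let $z_n\in J_i\smallsetminus Z_q$ tend to $v$. We claim that one of the sets $Z_q\cup\{z_n\}$ works. Otherwise, there are $f_n\in M$ bending along $Z_q\cup\{z_n\}$, with
\[ f_n(v)=0,\qquad\rho(\ind f_n)\geq\rho(q)-1,\qquad\ind f_n\not\succeq q'. \]
Their slopes are uniformly bounded. After extraction, $\ind f_n=b$ is constant and, by the Arzel\`a--Ascoli theorem, $f_n$ converges uniformly to some $f\in M$.

Let $\sigma_j$ be the common initial slope of the $f_n$ on $J_j$. Concavity and the bend at $z_n$ give
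\[ f_n(z)\leq\sigma_jz\ \text{ on each }J_j,\qquad f_n(z)\leq(\sigma_i-1)z+z_n\ \text{ on }J_i. \]
In the limit, we get $\ind f+e_i\preceq b$, and so $\rho(\ind f)\geq\rho(q)$ by~\eqref{eq:strict}. For $z\in Z_q$ and small $\eta>0$, concavity also gives $2f_n(z)-f_n(z-\eta)-f_n(z+\eta)\geq\eta$ for all $n$, so $f$ bends along $Z_q$. By induction, $\ind f\succeq q$. Then $b\succeq q'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jumps}]
For a jump $a$, apply $(**)$ to $E=\rho(a)\,(v)+\sum_{z\in Z_a}(z)$. We obtain $f\in M$ which bends along $Z_a$ and satisfies $\rho(\ind f)\geq\rho(a)$. Lemma~\ref{lem:bend} gives $\ind f\succeq a$, and~\eqref{eq:strict} forces equality.
\end{proof}

\section{Example and discussion}

We end with an illustration of the construction and two comments on the statement.

\begin{example}
Let $\Gamma=[0,4]$, $x_0=0$ and $D=(0)+(3)$. Let $g_1$ and $g_2$ be affine between consecutive integers, with values $(0,1,2,1,1)$ and $(0,1,1,1,2)$ at the points $0,\dots,4$, and let $M$ be generated by $0,g_1,g_2$. Then $g_1\wedge g_2=g_1\wedge1=g_2\wedge1$, so $T$ is a tripod with legs of length one. Its leaves are
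\[ D_0=(0)+(3),\qquad D_{g_1}=2\,(2),\qquad D_{g_2}=(1)+(4), \]
and $\pi$ visits them in this order at unit speed, passing through the center at $x=1$ and $x=3$. Since $D_{g_2}(1)=1$ and $D_0(3)=1$, the construction attaches the leg ending at $g_2$ to the point $1$, and the leg ending at the zero function to the point $3$. The result is harmonic of degree two.
\end{example}

\begin{remark}\label{rem:g11}
Part (3) of Theorem~\ref{thm:main}, applied to the identity of a tree $T$, shows that $((y),N_y)$ is a $\g^1_1$. By $(**)$, the linear system of any $\g^1_1$ on $T$ consists of all the divisors $(t)$, which gives uniqueness up to linear equivalence.
\end{remark}

\begin{remark}
The proofs of (1) and (2) use admissibility only through the fact that every point of $\Gamma$ lies in some divisor of $|M|$. They therefore apply to the tropical linear series of dimension one of~\cite{CDI}, and (3) then shows that these carry a slope structure making them $\g^1_d$'s. This last fact is also a case of a theorem of Burkholder~\cite[Theorem~1.1]{Bur}.
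\end{remark}

\end{document}
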